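\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\PPT}{\mathcal{PPT}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\conv}{\operatorname{conv}}

\title{On the Number of Pointed Pseudo-Triangulations\\ of Arbitrary Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an exact count that holds for every set of $n$ points in general position in the plane and every convex hull vertex $p$. The pointed pseudo-triangulations in which the edges at each vertex span a cone containing $p$ are counted by the Catalan number $C_{n-2}$. The method also shows that $h$ hull points and $i$ interior points always have $\Omega(4^h5^in^{-3/2})$ pointed pseudo-triangulations, and it gives sharp bounds for two classes of point sets.
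\end{abstract}

\section{Introduction}

Pointed pseudo-triangulations play, for an arbitrary planar point set, much of the role that triangulations play for a convex polygon. They all have the same number of edges, each interior edge can be flipped, and they are the vertices of a polytope that generalizes the associahedron~\cite{RSS03,St05}. We refer to~\cite{RSS08} for their uses in visibility, rigidity and motion planning. In this paper we show that the Catalan enumeration also extends, exactly, to all point sets.

Throughout, $A$ is a set of $n\ge3$ points with no three collinear. It has $h$ convex hull vertices and $i=n-h$ interior points. A straight-line graph is \emph{pointed} if every vertex has an incident angle larger than $\pi$. A \emph{pointed pseudo-triangulation} of $A$ is a maximal pointed non-crossing graph on $A$. Its bounded faces are \emph{pseudo-triangles}, that is, simple polygons with exactly three convex corners. We write $\PPT(A)$ for the set of these graphs, and $C_k=\frac1{k+1}\binom{2k}{k}$.

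Aichholzer, Aurenhammer, Krasser and Speckmann~\cite{AAKS} proved that $|\PPT(A)|\ge C_{n-2}$, by inserting the interior points one at a time. We know of no published general bound that gains more than a factor of four per interior point. Precise counts are available for special configurations. Randall, Rote, Santos and Snoeyink~\cite{RRSS} treated sets with one interior point. Aichholzer, Orden, Santos and Speckmann~\cite{AOSS} treated several families, two of which matter here:
\begin{itemize}
\item A set is in \emph{almost convex position} if its interior points lie very close to distinct hull edges. Let $\Cat$ be the linear functional with $\Cat[t^k]=C_{k-2}$ for $k\ge 2$. The recursion in~\cite[Section~2]{AOSS} says that such a set has
\begin{equation}\label{eq:almost}
\Cat\big[t^h(2t-1)^i\big]
\end{equation}
pointed pseudo-triangulations. This is $4^h7^i$ up to a polynomial factor.
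\item A \emph{single chain} consists of a convex polygon and an outside point, the tip, that sees all of its edges but one. It has $\Theta(8^nn^{-3/2})$ pointed pseudo-triangulations, and at most $2^{n-2}C_{n-3}$~\cite[Sections~3 and~5]{AOSS}.
\end{itemize}
It is suggested in~\cite{AOSS} that almost convex position may be minimal when $h$ and $i$ are fixed.

The single chain exhibits an unexpected Catalan number: exactly $C_{n-2}$ of its pointed pseudo-triangulations join the tip to every other point (see~\cite[Section~5.3]{RSS03} and~\cite[Section~3]{AOSS}). Our main result is that this is an instance of an identity valid for all point sets.

Say that a vertex $v$ of a graph \emph{aims at} a point $p$ if the vector $p-v$ is a nonnegative combination of the edge vectors leaving $v$. A \emph{\L ukasiewicz sequence} is a sequence of integers $\ge-1$ with sum $-1$ whose proper partial sums are nonnegative. There are $C_{k-1}$ such sequences of length $k$.

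\begin{thm}\label{thm:catalan}
Let $p$ be any convex hull vertex of any point set $A$ in general position. Exactly $C_{n-2}$ pointed pseudo-triangulations of $A$ have all their vertices aiming at $p$.

More precisely, label the other points $0,\dots,n-2$ in angular order around $p$. Let $r_v$ be the number of edges that join $v$ to $p$ or to a point with a larger label. Then $(r_0-2,\dots,r_{n-2}-2)$ defines a bijection from these pseudo-triangulations to the \L ukasiewicz sequences of length $n-1$.
\end{thm}

In convex position every vertex aims at $p$, and the theorem is the usual encoding of the triangulations of a polygon. In a single chain, a vertex aims at the tip only if it is joined to it.

By letting some vertices aim in the opposite direction we obtain lower bounds. The diagonals from a hull vertex $p$ to the other hull vertices cut $\conv(A)$ into $h-2$ triangles, which we call the \emph{sectors} at $p$.

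\begin{thm}\label{thm:sectors}
If $s$ of the sectors at some hull vertex contain interior points, then
\[
|\PPT(A)|\ \ge\ \Cat\big[t^h(2t-1)^s(t+1)^{i-s}\big]\ \in\ \Omega\big(4^h\,7^s\,5^{i-s}\,n^{-3/2}\big).
\]
\end{thm}

Thus every point set has $\Omega(4^h5^in^{-3/2})$ pointed pseudo-triangulations. For $s=i$ the bound equals~\eqref{eq:almost}. So almost convex position is an exact minimizer among the sets whose interior points lie in distinct sectors, no matter how deep these points are or which order type they form.

Call two hull vertices $p,q$ \emph{opposite} if every line through two other points of $A$ separates $p$ from $q$. The remaining points can have any order type.

\begin{thm}\label{thm:opposite}
If $n\ge4$ and $A$ has two opposite hull vertices, then $|\PPT(A)|\ge 2^{n-4}C_{n-3}$. The single chain attains this bound within a factor of four.
\end{thm}

Table~\ref{tab:bounds} collects the bounds. We do not prove that almost convex position is minimal among \emph{all} sets with given $h$ and $i\le h$, where a gap between $5^i$ and $7^i$ remains. Nor do we settle whether pointed pseudo-triangulations are always at least as numerous as triangulations~\cite{AOSS,RRSS}.

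\begin{table}[htb]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
 & arbitrary & interior points in & two opposite\\
 & sets & distinct sectors & hull vertices\\
\hline
Lower bound from~\cite{AAKS} & $4^n$ & $4^n$ & $4^n$\\
\hline
Lower bound proved here & $4^h5^i$ & $4^h7^i$ & $8^n$\\
\hline
Example from~\cite{AOSS} & $4^h7^i$ (for $i\le h$) & $4^h7^i$ & $8^n$\\
\hline
\end{tabular}
\caption{The minimum of $|\PPT(A)|$, with polynomial factors omitted.}
\label{tab:bounds}
\end{table}

Our approach comes from root polytopes. Gelfand, Graev and Postnikov~\cite{GGP} triangulated the root polytope by non-crossing alternating trees. Ceballos, Padrol and Sarmiento~\cite{CPS} use the bipartite version, in which each triangulation of a convex polygon becomes a spanning tree. Postnikov~\cite[Section~12]{Po} showed that the trees in any triangulation of a bipartite root polytope are classified by their degree vectors. We borrow the bipartite encoding and the degree argument. What is new is that aiming conditions select, in an arbitrary point set, pseudo-triangulations whose cones cover the same cone as in the convex case.

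Section~\ref{sec:aimed} sets up the encoding and states this covering result, Theorem~\ref{thm:odd}, whose proof occupies Section~\ref{sec:odd}. Section~\ref{sec:catalan} proves the Catalan identity. Sections~\ref{sec:sectors} and~\ref{sec:opposite} prove Theorems~\ref{thm:sectors} and~\ref{thm:opposite}.

\section{Aimed graphs and their degrees}
\label{sec:aimed}

We use three standard facts~\cite{St05,RSS08,AAKS}.
\begin{enumerate}
\item[(P1)] A pointed non-crossing graph on $k\ge3$ points has at most $2k-3$ edges. Equality holds exactly for pointed pseudo-triangulations, and these contain all hull edges.
\item[(P2)] If $e$ is an edge of a pointed pseudo-triangulation $H$ and is not a hull edge, then exactly one other pointed pseudo-triangulation contains $H-e$. It is said to arise by \emph{flipping} $e$.
\item[(P3)] Let $v$ be a new point inside a face of a pointed pseudo-triangulation. The shortest paths within the face from $v$ to its corners begin with three distinct edges, which leave no angle larger than $\pi$ at $v$. Adding $v$ with any two of these edges gives a pointed pseudo-triangulation.
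\end{enumerate}

Crossing, pointedness and aiming depend only on the order type, so we may choose convenient coordinates. Fix a hull vertex $p$, put $m=n-3$, and label the points of $B=A\setminus\{p\}$ as $0,\dots,m+1$ in angular order around $p$. Send to infinity a line that touches $\conv(A)$ only at $p$. We can do this so that $p$ becomes the upward vertical direction and the points of $B$ appear from left to right.

Choose $\xi$ strictly between the abscissas of $m$ and $m+1$, and place $p$ at $(\xi,M)$. For large $M$ this realizes the order type of $A$. Add an auxiliary point $q=(\xi,-M)$ and put $A^+=A\cup\{q\}$. The hull vertices of $A^+$ are $0,q,m+1,p$.

A \emph{chord} is an edge between two points of $B$. A \emph{spoke} is an edge $vp$ or $vq$ with $v\in B$. For $0\le k\le m$, \emph{strip $k$} is the vertical strip between the points $k$ and $k+1$. If $u<v<w$, the chord $uw$ \emph{passes above} or \emph{passes below} $v$. The chords $uv,vw$ form a \emph{cup} at $v$ in the first case, and a \emph{cap} in the second. For large $M$ the following hold.
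\begin{enumerate}
\item[(a)] Spokes do not cross each other. A chord crosses $vp$ exactly if it passes above $v$, and crosses $vq$ exactly if it passes below $v$. Every chord through strip $m$ crosses $pq$.
\item[(b)] A pointed vertex $v\in B$ that is not joined to $q$ aims at $p$ exactly if it is joined to $p$ or has a cup. In that case it has no cap. A vertex that has a cup and is joined to $q$ is not pointed. The same statements hold with $p,q$ and cups, caps interchanged.
\end{enumerate}

\medskip\noindent
{\bf Definition.} Let $Q\subseteq\{1,\dots,m\}$. The \emph{target} of $v\in B$ is $q$ if $v\in Q$, and $p$ otherwise. We denote by $\F_Q$ the set of pointed non-crossing graphs on $A^+$ with $2m+3$ edges such that
\begin{itemize}
\item each edge is a chord, or a spoke from a point of $B$ to its target;
\item each point of $B$ aims at its target.
\end{itemize}

By (P1), adding the hull edges from $q$ to $0$ and to $m+1$ turns $G\in\F_Q$ into a pointed pseudo-triangulation $\widehat G$ of $A^+$. Since $2m+3=2n-3$, the set $\F_\emptyset$ is precisely the family counted in Theorem~\ref{thm:catalan}.

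Split each $v\in B$ into two \emph{nodes}, a \emph{source} $v^+$ and a \emph{sink} $v^-$. The \emph{split graph} of $G$ has an edge $u^+w^-$ for each chord $uw$ with $u<w$, and an edge $v^+v^-$ for the spoke at $v$, if present. It is bipartite, with $2m+4$ nodes and $2m+3$ edges.

Give the edges of $G$ nonnegative weights, and let $R_v$ and $L_v$ be the total weights at $v^+$ and $v^-$. We then say that $G$ \emph{realizes} the vector $(R,L)$. For $k\le m$, the total weight of the chords through strip $k$ equals
\[
N_k=\sum_{v=0}^k(R_v-L_v).
\]
All realized vectors lie in the space $V=\{(R,L):\sum R_v=\sum L_v\}$, of dimension $2m+3$. We work in the open convex cone
\[
K=\{(R,L)\in V:\ R_v,L_v>0\text{ for all }v\in B,\quad N_k>0\text{ for }0\le k\le m\}.
\]

The \emph{imbalance} of a set of nodes is the sum of $R$ over its sources minus the sum of $L$ over its sinks. A vector is \emph{generic} if every nonempty proper set of nodes has nonzero imbalance. The edges of positive weight in a realization of a generic vector must connect all the nodes. Hence the split graph is then a tree, and all weights are positive.

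\begin{thm}\label{thm:odd}
For every $Q$, each generic vector in $K$ is realized by an odd number of members of $\F_Q$.
\end{thm}

We defer the proof to Section~\ref{sec:odd}, and first draw the consequence that we need. The argument adapts Postnikov's treatment of degree vectors~\cite{Po}.

\begin{cor}\label{cor:degrees}
Let $(d_0,\dots,d_{m+1})$ be a \L ukasiewicz sequence, and let $Z\subseteq\{1,\dots,m\}$ be a set on which $d$ is nonnegative. Put $x_v=d_v$ for $v\in Z$ and $x_v=d_v+1$ otherwise. For every $Q$ there is a member of $\F_Q$ in whose split graph
\begin{enumerate}
\item every sink $z^-$ with $z\in Z$ is a leaf;
\item every source $v^+$ has exactly $x_v+1$ edges to sinks $w^-$ with $w\notin Z$.
\end{enumerate}
In particular, $|\F_Q|\ge C_{m+1}$.
\end{cor}

\begin{proof}
For a sufficiently small $\eta>0$ put
\[
R_v=x_v+\frac{1+|Z|\eta}{m+2},\qquad
L_v=\begin{cases}\eta&\text{if }v\in Z,\\ 1&\text{otherwise.}\end{cases}
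\]
This vector is in $V$, because $\sum x_v=m+1-|Z|$. It is in $K$, because
\[
N_k=d_0+\dots+d_k+\frac{k+1}{m+2}+O(\eta)>0 .
\]
A set of nodes with $a$ sources has imbalance $a/(m+2)+O(\eta)$ modulo $1$. So a set with imbalance zero contains no source or all sources. Then the set or its complement consists of sinks only, and must be empty. The vector is therefore generic, and by Theorem~\ref{thm:odd} some $G\in\F_Q$ realizes it.

Let $z\in Z$, and delete from the split tree an edge at $z^-$. The component of $z^-$ misses at least one source. Its imbalance is minus the weight of the deleted edge, so it has absolute value at most $\eta$. Hence this component has no source, and $z^-$ is a leaf.

Now delete these $|Z|$ leaves. Each remaining edge has weight at most $1$, and the remaining weight at $v^+$ exceeds $x_v$. So $v^+$ retains at least $x_v+1$ edges. Equality holds for every $v$, since $\sum(x_v+1)=2m+3-|Z|$ is the number of remaining edges.

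For the last statement take $Z=\emptyset$. Different sequences then give different graphs.
\end{proof}

The next two sections use the following coordinates. In a weighted member of $\F_Q$, list the chords of positive weight through strip $k$ from bottom to top. Assign to them consecutive subintervals of $(0,N_k)$, with lengths equal to their weights. The numbers in the interval of a chord are its \emph{levels} in that strip. We disregard the finitely many endpoints of these intervals.

\section{Proof of Theorem~\ref{thm:odd}}
\label{sec:odd}

We show that the parity is constant on $K$, and then evaluate it at one vector. Fix $Q$. A \emph{wall} is a graph $G-e$ with $G\in\F_Q$ and $e\in G$. It is \emph{inner} if it realizes some vector of $K$.

\begin{lem}\label{lem:wall}
Every inner wall is contained in exactly two members of $\F_Q$.
\end{lem}

\begin{proof}
Let $W=G-e$ be inner. Then every node meets an edge of $W$, and every strip is traversed by a chord of $W$. The nodes $0^-$ and $(m+1)^+$ can meet only spokes, so $e$ is not a hull edge of $A^+$. Flip $e$ in $\widehat G$, and let $e'$ be the new edge. By (P2) it suffices to show that $W+e'\in\F_Q$.

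In $W$, each $v\in B$ has its spoke or has chords on both sides. In the latter case, (b) applied to $G$ shows that these chords form a cup if the target is $p$, and a cap if it is $q$. So $v$ aims at its target already in $W$.

It remains to check that $e'$ is an allowed edge. It is not $pq$, since $W$ has a chord through strip $m$. Suppose it is a spoke from $v$ to the wrong point, say $e'=vq$ where $v$ has target $p$. The other case is symmetric. Since $e'\notin\widehat G$, we have $1\le v\le m$.

If $v$ has chords on both sides in $W$, it has a cup, and $e'$ makes it non-pointed. Otherwise $vp\in W$, and one of the two strips next to $v$ is traversed by a chord of $W$ not incident to $v$. That chord passes above or below $v$, so it crosses $vp$ or $e'$. Both cases are impossible.
\end{proof}

\begin{lem}\label{lem:parity}
The number of members of $\F_Q$ realizing a generic vector of $K$ has the same parity for all such vectors.
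\end{lem}

\begin{proof}
This is the usual argument for the degree modulo two. To each allowed edge $e$ associate the vector $a_e\in V$ that it realizes with weight $1$. A graph realizes exactly the vectors in the cone spanned by its $a_e$.

Let $y,y'\in K$ be generic. The segment $[y,y']$ lies in $K$, so it misses the cones of all walls that are not inner. Moreover, for each $G\in\F_Q$, the vector $y$ either lies outside the cone of $G$, or is a strictly positive combination of the $a_e$, $e\in G$, and these form a basis of $V$. The same holds for $y'$.

All these properties survive a small perturbation of the $a_e$ within $V$. Indeed, the sum of coordinates stays close to $2$ on each $a_e$, which keeps the relevant coefficients bounded. Choose the perturbation so that any $2m+3$ of the $a_e$ are independent, and no $2m+1$ of them span a point of the segment.

The cone of each $G$ is now simplicial. The segment crosses an odd number of its facets exactly if the cone contains one of $y,y'$ and not the other. Sum over all $G$. Every crossed facet belongs to an inner wall, and so is counted twice by Lemma~\ref{lem:wall}.
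\end{proof}

\begin{lem}\label{lem:base}
Some generic vector of $K$ is realized by exactly one member of $\F_Q$.
\end{lem}

\begin{proof}
We first construct a member $G_0$ in which every point of $B$ has its spoke, and every point other than $0$ has exactly one chord going to the left.

Start from the quadrilateral $0,q,m+1,p$ with its diagonal $pq$, and insert $v=1,\dots,m$ in this order. The triangle $vpq$ contains no point inserted before $v$, and by (a) no existing edge crosses its sides. So $v$ lies in a face with corners $p$ and $q$, and sees both. By (P3) we can insert $v$ with the spoke to its target and the first edge of the path to the third corner. The latter is a chord going to the left.

Finally, flip $pq$. The new edge is incident to $m+1$. Otherwise $m+1$ would have degree two, and deleting it would leave a pointed pseudo-triangulation of the other points without their hull edge $pq$, contrary to (P1). Removing the two hull edges at $q$ gives $G_0$. Its split graph is a tree.

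Choose positive weights on $G_0$ such that each spoke outweighs all chords together and the realized vector $y\in K$ is generic. Then $L_v>N_{v-1}$ for $1\le v\le m$. So every member of $\F_Q$ that realizes $y$ contains all the spokes. By (a), its chords never pass above a point outside $Q$, nor below a point of $Q$.

For $1\le v\le m$, link the levels of strip $v-1$ to those of strip $v$ as follows, whenever both levels exist. If $v\notin Q$, link $t$ to $t$. If $v\in Q$, link $N_{v-1}-t$ to $N_v-t$. These links depend only on $y$ and $Q$. In any member realizing $y$, two linked levels belong to one chord or to two chords meeting at $v$, and a level left unlinked at $v$ belongs to a chord with endpoint $v$.

Consequently each maximal chain of linked levels, with finitely many exceptions, traces the graph of a piecewise linear function $f$. Its two endpoints are points of $B$ that depend only on the chain. Between them,
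\begin{itemize}
\item $f$ passes through or below the points outside $Q$, and has convex bends only at such points;
\item $f$ passes through or above the points of $Q$, and has concave bends only at such points.
\end{itemize}

Let $f$ and $g$ come from the same chain in two members realizing $y$. Suppose that $f-g$ has a positive maximum. At the leftmost place where it is attained, $f-g$ has a concave bend. So either $f$ has a concave bend there, at a point of $Q$, or $g$ has a convex bend, at a point outside $Q$. Both alternatives give $f\le g$ at that place, a contradiction. By symmetry $f=g$. The two members therefore have the same chords, and they coincide.
\end{proof}

Lemmas~\ref{lem:parity} and~\ref{lem:base} prove Theorem~\ref{thm:odd}. \qed

\section{The Catalan identity}
\label{sec:catalan}

When all points have the same target, realizations are unique.

\begin{prop}\label{prop:unique}
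If two weighted members of $\F_\emptyset$ realize the same vector of $K$, then they give the same weight to every edge.
\end{prop}

\begin{proof}
Call the weighted graphs $G$ and $G'$, and ignore edges of weight zero. Let $b_v$ be the total weight of the chords of $G$ that pass below $v$. Those levels $t$ that exist in strip $v-1$ behave as follows at $v$:
\begin{itemize}
\item if $t<b_v$, the chord passes below $v$ and keeps the level $t$;
\item if $b_v<t<b_v+L_v$, the chord ends at $v$;
\item if $t>b_v+L_v$, the chord passes above $v$ and continues at level $t+R_v-L_v$.
\end{itemize}
This is clear if $v$ has no spoke. If it has one, no chord passes above $v$ and $N_{v-1}\le b_v+L_v$, so the rules still hold. Symmetrically, the levels of strip $v$ between $b_v$ and $b_v+R_v$ belong to chords starting at $v$.

Thus $R$, $L$ and $b$ determine the weights of all chords, and hence those of the spokes. Define $b'_v$ in the same way for $G'$. If $b\ne b'$, we may assume that
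\[
\delta=\max_v\,(b'_v-b_v)>0 .
\]
Let $S$ be the set of points attaining the maximum. For $v\in S$ we have $b'_v>0$, so there is a highest chord $e(v)$ of $G'$ passing below $v$.

\medskip\noindent
\emph{Claim. For every $v\in S$, an endpoint of $e(v)$ belongs to $S$.}
\medskip

Write $e=e(v)=uz$, with $u<v<z$. For $u\le k<z$, let $t'_k$ be the upper end of the interval of $e$ in strip $k$ of $G'$, and put $t_k=t'_k-\delta$. Then $t_k<N_k$ and $t_{v-1}=t_v=b_v$. Whenever $t_k\ge0$, let $f_k$ be the chord of $G$ that occupies the levels just above $t_k$ in strip $k$.

The chord $f_{v-1}$ ends at $v$ and $f_v$ starts at $v$. They form a cup, whereas $uv,vz$ form a cap. Hence the slope of $f_v$ is larger than that of $vz$, or the slope of $f_{v-1}$ is smaller than that of $uv$. By left-right symmetry assume the former. The line $\ell$ through $f_v$ then lies strictly above $e$ from the abscissa of $v$ to that of $z$, both included.

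We show by induction that, for $v\le k<z$, the chord $f_k$ is defined, lies on or above $\ell$ in strip $k$, and has at least the slope of $\ell$. This holds for $k=v$. Let $v<k<z$.
\begin{itemize}
\item Suppose that the point $k$ is below $e$. Then $f_{k-1}$ also passes above $k$. The levels of both chords shift by $R_k-L_k$, so $f_k=f_{k-1}$.
\item Suppose that $k$ is above $e$. Then $t_k=t_{k-1}\le b'_k-\delta\le b_k$. If $t_k<b_k$, we again have $f_k=f_{k-1}$. If $t_k=b_k$, then $f_{k-1}$ ends at $k$ and $f_k$ starts at $k$. These chords form a cup, so the slope increases.
\end{itemize}
This completes the induction.

In particular $f_{z-1}$ passes above $z$, so $t_{z-1}\ge b_z+L_z$. Since $e$ ends at $z$, we have $t'_{z-1}\le b'_z+L_z$. Subtracting gives $\delta\le b'_z-b_z$. So $z\in S$, and the claim is proved.

\medskip
If $z\in S$ is an endpoint of $e(v)$, then $e(z)$ lies below $e(v)$ in a strip next to $z$. Iterating the claim gives an infinite sequence of chords of $G'$, each lying below its predecessor in some strip. This is impossible, because the relation ``lies below on some vertical line'' is acyclic on any finite set of pairwise disjoint non-vertical open segments~\cite{GY}.
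\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:catalan}]
Let $G\in\F_\emptyset$. Every node meets an edge, by (b), and every strip is traversed by a hull edge of $A$. So any positive weighting of $G$ realizes a vector of $K$. If the split graph had a cycle, we could alternately raise and lower the weights along it without changing that vector. This contradicts Proposition~\ref{prop:unique}. Having $2m+3$ edges on $2m+4$ nodes, the split graph is therefore a tree.

The degree of $v^+$ is $r_v$. Put $d_v=r_v-2$, so that $d_v\ge-1$ and $\sum d_v=-1$. Give each edge $v^+w^-$ the weight $a/(m+2)$, where $a$ counts the sources in the component of $v^+$ after the edge is deleted. These weights are positive. Summing them at each node gives
\[
L_v=1,\qquad R_v=r_v-\frac{m+1}{m+2}=d_v+1+\frac1{m+2}.
\]
For $k\le m$ the inequality $N_k>0$ now says $d_0+\dots+d_k\ge0$. Hence $d$ is a \L ukasiewicz sequence.

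The displayed vector depends only on $d$. So Proposition~\ref{prop:unique} shows that $d$ determines $G$. Every \L ukasiewicz sequence occurs, by Corollary~\ref{cor:degrees} with $Q=Z=\emptyset$.
\end{proof}

\section{Almost convex position and the general bound}
\label{sec:sectors}

To use the families $\F_Q$ on $A$ itself we have to dispose of the spokes to $q$. If each sector contains at most one point of $Q$, we can trade these spokes for hull edges.

\begin{prop}\label{prop:sectors}
Let $D$ be a set of $s$ interior points of $A$ lying in distinct sectors at $p$. Then $A$ has at least $\Cat[t^{n-s}(2t-1)^s]$ pointed pseudo-triangulations in which every vertex outside $D$ aims at $p$.
\end{prop}

\begin{proof}
A \emph{code} is a pair $(d,Q)$, where $d=(d_0,\dots,d_{m+1})$ is a \L ukasiewicz sequence and $Q$ is a subset of $\{v\in D:d_v\ne0\}$. Deleting zero entries shows that $C_{n-2-j}$ sequences vanish on a given set of $j$ points of $D$. So the number of codes is
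\[
\sum_d\ \prod_{v\in D}\big(2-[d_v=0]\big)
=\sum_{j=0}^s(-1)^j\binom sj2^{s-j}C_{n-2-j}
=\Cat\big[t^{n-s}(2t-1)^s\big].
\]

Given a code, put $Z=\{v\in Q:d_v\ge1\}$ and choose $G\in\F_Q$ as in Corollary~\ref{cor:degrees}. Note that $x_v\ge1$ on $Z$ and $x_v=0$ on $Q\setminus Z$.

Replace each spoke $vq$ of $G$ by the side of the sector of $v$ opposite to $p$. This side is a hull edge of $A$. It crosses $vq$, so it is not already in $G$, and different spokes give different hull edges. The resulting graph $H$ on $A$ is non-crossing and has $2n-3$ edges. It is pointed, since only hull vertices have gained edges. Thus $H\in\PPT(A)$.

We now recover the code from $H$. The points of $Q$ have the same chords in $H$ as in $G$.
\begin{enumerate}
\item By (b), $Q$ is the set of vertices that do not aim at $p$ in $H$.
\item Go through $Q$ from right to left. For $v\in Q$, let $\rho_v$ count the chords $vw$ with $w>v$ and $w\notin Z$. This number is known when we reach $v$. If $v\in Z$, then $\rho_v=x_v+1\ge2$. If $v\notin Z$, then $\rho_v\le x_v+1=1$. This determines $Z$.
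\item A point of $Z$ had its spoke in $G$ exactly if it has no chord going to the left, because its sink is a leaf. A point $v\in Q\setminus Z$ had its spoke exactly if $\rho_v=0$. So we can undo the replacements and obtain $G$.
\item The degrees in $G$ give $x$, and hence $d$.
\end{enumerate}
Different codes therefore give different pseudo-triangulations. By step 1, all vertices outside $D$ aim at $p$ in each of them.
\end{proof}

The other interior points each get one further option, an insertion with degree two of the kind used in~\cite{AAKS}.

\begin{proof}[Proof of Theorem~\ref{thm:sectors}]
Let $D$ consist of one interior point from each of the $s$ sectors, and let $E$ be the set of the other $i-s$ interior points. For $U\subseteq E$, apply Proposition~\ref{prop:sectors} to $A\setminus U$, and let $H$ be one of the graphs it provides.

Insert the points of $U$ into $H$ in increasing order, using (P3). The three possible pairs of edges at a new point span three cones that tile the plane, and the direction to $p$ lies in at most two of them. So we can insert each point in such a way that, at that moment, it does not aim at $p$.

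The final graph determines $U$ and $H$. To see this, examine the points $v\in E$ in decreasing order, deleting those found to be in $U$. If $v\in U$, then when we examine it, it has just the two edges with which it was inserted, and does not aim at $p$. If $v\notin U$, it aims at $p$ in $H$, and hence in every graph containing $H$. It follows that
\[
|\PPT(A)|\ \ge\ \sum_{U\subseteq E}\Cat\big[t^{n-|U|-s}(2t-1)^s\big]
=\Cat\big[t^h(2t-1)^s(t+1)^{i-s}\big].
\]

For the asymptotics, the classical integral formula for the Catalan numbers expresses the right-hand side as
\[
\frac1{2\pi}\int_0^4 t^{h-2}(2t-1)^s(t+1)^{i-s}\sqrt{\frac{4-t}{t}}\;dt .
\]
The interval $[4-1/n,4]$ contributes $\Omega(4^h7^s5^{i-s}n^{-3/2})$. The integrand can be negative only for $t<1/2$, and that range contributes at most $(3/2)^i$ in absolute value.
\end{proof}

\section{Point sets with two opposite vertices}
\label{sec:opposite}

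If a point of the set can serve as $q$, all $2^m$ choices of targets are available.

\begin{proof}[Proof of Theorem~\ref{thm:opposite}]
Let $p,q$ be opposite hull vertices of $A$. Apply Section~\ref{sec:aimed} to $A\setminus\{q\}$ and $p$, so that now $m=n-4$. Identify the auxiliary point with the given point $q$. Since $p$ and $q$ are opposite, this identification respects the orientation of every triple that does not contain both of them.

Every $G\in\F_Q$ is then a pointed non-crossing graph on $A$. Indeed, no point of $B$ is joined to both $p$ and $q$, so pointedness is preserved. The only pairs of edges involving both points are pairs of spokes $vp,wq$, and these lie on different sides of the line $vw$.

Every hull edge of $A$ has an endpoint in $\{p,q\}$. So a hull neighbor of $q$ is either $p$ or a hull neighbor of $p$, and in the second case it is $0$ or $m+1$. Hence neither of the two hull edges at $q$ belongs to $G$. Adding them gives a pointed non-crossing graph with $2m+5=2n-3$ edges, that is, a member of $\PPT(A)$.

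By (b), the families $\F_Q$ are pairwise disjoint. Corollary~\ref{cor:degrees} now gives
\[
|\PPT(A)|\ \ge\sum_{Q\subseteq\{1,\dots,m\}}|\F_Q|\ \ge\ 2^mC_{m+1}=2^{n-4}C_{n-3}.
\]

In a single chain, the tip and either of the other two hull vertices are opposite. The upper bound $2^{n-2}C_{n-3}$ from~\cite[Section~5]{AOSS} is four times our lower bound.
\end{proof}

\end{document}
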